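\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[pdfborder={0 0 0}]{hyperref}

\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\SS{{\mathbb S}}
\def\<{\langle}
\def\>{\rangle}
\newcommand{\shift}{\Delta^{\frac12}}
\newcommand{\Sm}{{\mathcal N}^+}
\newcommand{\dom}{\mathrm{Dom}}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Deficiency indices and self-adjoint extensions of bound state operators with arbitrary multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

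\begin{document}
\maketitle

\begin{abstract}
We consider the product of a multiplication operator and the analytic continuation across a strip.
For an arbitrary measurable multiplier, scalar or matrix-valued, we decide when the product is densely defined and symmetric, and we compute its deficiency indices.
The outer part of the multiplier has no influence on them. This settles the case left open by Tanimoto.

We also prove that a scale invariant self-adjoint extension exists if and only if the multiplier has constant signature on the middle line of the strip, and we classify all such extensions.
\end{abstract}

\section{Introduction}\label{introduction}

A bounded factor can change the extension theory of an operator completely.
If $T$ is self-adjoint and $x$ is bounded, then $xT$ may be symmetric and still have no self-adjoint extension.
If $x$ is not bounded below, $xT$ need not even be closed, and its closure has to be found first.

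Both phenomena occur for the operator
\[
 (M_{\overline f}\shift\xi)(\theta)=\overline{f(\theta)}\,\xi(\theta-\pi i)
\]
on $L^2(\RR)$, where $f$ is bounded and analytic in $\RR+i(-\pi,0)$ and $\overline{f(\theta)}=f(\theta-\pi i)$.
Cadamuro and Tanimoto \cite{CT15} met it as the one-particle part of the bound state operator in integrable quantum field theories.
A choice of self-adjoint extension is needed in order to pass from the fields of these models to von Neumann algebras \cite{Tanimoto16}.

Tanimoto \cite[Theorem 4.1]{Tanimoto15} computed the deficiency indices under the assumption that the outer part of $f$ satisfies
\begin{equation}\label{eq:old}
 |f_{\mathrm{out}}(\zeta)|^{-1}\le A\exp\big(Be^{\alpha|\re\zeta|}\big)\quad\text{for some }\alpha<1 .
\end{equation}
This forbids, for example, that the outer part vanishes at a boundary point. The remaining case was left open \cite[Section 6]{Tanimoto15}.
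When $f$ is a square, he also constructed a self-adjoint extension unitarily equivalent to $\shift$ \cite[Theorem 5.1]{Tanimoto15}.

Several other works are close to this problem.
Schm\"udgen \cite{Schmuedgen99} derived the polar decomposition of such products from the Stone--von Neumann theorem, for scalar multipliers bounded below on the boundary. We use his method in Proposition \ref{pr:normal}.
Correa da Silva and Lechner \cite[Section 5]{CL25} study the operators $U^*\shift$ for unitary endomorphisms $U$ of a standard subspace, and relate their deficiency indices to relative symplectic complements. This corresponds to inner multipliers, and our Section \ref{inner} should be compared with it.
Makarov and Tsekanovskii \cite{MT07} showed that the Friedrichs and Krein extensions inherit scale invariance.
Krainer \cite{Krainer21} described the invariant extensions of scale invariant operators with finite deficiency indices, and for operators of Fuchs type he expressed the difference of the indices as a spectral flow. When the indices are finite, our results are of the same kind as his.

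In this paper we remove \eqref{eq:old}, and with it all other assumptions on the multiplier.
We replace $f$ by any measurable function $F$ with values in the $N\times N$ matrices.
We prove that the product is densely defined and symmetric exactly when $F$ is the boundary value of a function of Smirnov class which is Hermitian on the middle line.
Let $n$ be the degree of the inner part of $\det F$, or of its natural substitute if $\det F=0$.
Then the deficiency indices are $(\infty,\infty)$ if $n=\infty$, and otherwise
\[
 n_\pm=\frac n2\pm\frac{s_+-s_-}4 ,
\]
where $s_\pm$ is the signature of $F$ far out on the middle line (Theorem \ref{th:all}).
In particular, a nonzero scalar $f$ gives an essentially self-adjoint operator if and only if it is outer.
We also obtain explicit vectors spanning the deficiency subspaces in all cases.

We then turn to the choice of an extension.
Conjugation by $e^{it\theta}$ multiplies the product by $e^{\pi t}$, and it is natural to ask for self-adjoint extensions with the same property.
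We show that they exist if and only if the signature of $F$ is constant on the middle line, whether or not the indices are finite, and that they correspond to factorizations of the inner part (Theorem \ref{th:ext}).
The factorization obtained here is an analogue, for arbitrary inner functions, of the theorem of Gohberg, Lancaster and Rodman \cite{GLR82} on matrix polynomials with constant signature.
For scalar $f$ it follows that an extension unitarily equivalent to $\shift$ exists if and only if $f\ge0$ on the middle line.

Section \ref{preliminaries} fixes the setting.
In Section \ref{di} we reduce the problem to inner multipliers and solve it for them, and Section \ref{summary} collects the results.
Section \ref{signature} is devoted to self-adjoint extensions.

\section{Preliminaries}\label{preliminaries}

\subsection{Hardy spaces}

Let $\SS=\RR+i(-\pi,0)$. We call $\RR$ and $\RR-\pi i$ the upper and lower edges, and $\RR-\frac{\pi i}2$ the middle line.
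For a matrix function $G$ on $\SS$ we put
\[
 G_0(\theta):=G\big(\theta-\tfrac{\pi i}2\big),\qquad G^\sharp(\zeta):=G(\overline\zeta-\pi i)^* .
\]
Then $(GH)^\sharp=H^\sharp G^\sharp$ and $(G^\sharp)_0=G_0^*$, and on the upper edge $G^\sharp(\theta)=G(\theta-\pi i)^*$.
An analytic $G$ is called \textbf{symmetric} if $G^\sharp=G$, that is, if $G_0$ is Hermitian.
The signature $\sgn Q$ of a Hermitian matrix $Q$ is the number of its positive eigenvalues minus the number of its negative ones.
Inner products are linear in the second argument.

Let $H^\infty$ be the space of bounded analytic functions on $\SS$. Let $H^2$ be the space of analytic functions on $\SS$ with uniformly bounded $L^2$-norms on horizontal lines.
We use the same symbols for vector and matrix functions, and write $H^2(\CC^N)$ when the range matters.
We identify a function with its boundary value on $\RR$.
Then $H^2$ is the domain of the positive self-adjoint operator $\shift=\exp(-\pi i\frac d{d\theta})$, which acts by $(\shift\xi)(\theta)=\xi(\theta-\pi i)$ \cite[Appendix A]{Tanimoto15}.
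Likewise $\Delta^{\frac14}\xi=\xi_0$, and $\dom(\Delta^{\frac14})$ is the Hardy space of the upper half of the strip.

We give $H^2$ the norm $\|\xi\|_{H^2}^2=\|\xi\|^2+\|\shift\xi\|^2$. By Fourier transformation, its reproducing kernel is
\[
 k_w(\zeta)=\frac1{2\pi}\int\frac{e^{it(\zeta-\overline w)}}{1+e^{2\pi t}}\,dt
 =\frac1{4\pi i\sinh\frac{\zeta-\overline w}2}
 =\frac{e^{\zeta/2}e^{\overline w/2}}{2\pi i(e^\zeta-e^{\overline w})} .
\]
The last expression shows that $H^2$ is carried unitarily onto the Hardy space of a half-plane, hence of the disk, by a conformal map followed by multiplication with a scalar outer function.
The following classical facts \cite{Duren70} therefore hold on $\SS$.
\begin{enumerate}[(H1)]
\item The harmonic measure $\omega$ of the point $-\frac{\pi i}2$ has density $(2\pi\cosh\theta)^{-1}$ on each edge. Every positive function on the edges with $\omega$-integrable logarithm is the modulus of an outer function.
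\item The Smirnov class $\Sm$, consisting of the quotients $g/a$ with $g,a\in H^\infty$ and $a$ outer, is an algebra containing $H^2$. A nonzero $g\in\Sm$ is the product of an inner and an outer function, and $\log|g|$ is $\omega$-integrable. In particular, $g$ is determined by its values on $\RR$. If $g$ is bounded on both edges, then $g\in H^\infty$.
\item An inner function is the product of a constant, a Blaschke product and a singular inner function. Every family of inner functions has a greatest common divisor.
\item (Beurling) A function $g\in H^\infty$ is outer if and only if $gH^2$ is dense in $H^2$.
\end{enumerate}
The \textbf{degree} $\deg u$ of an inner function is its number of zeros, with multiplicity, if $u$ is a finite Blaschke product or a constant. Otherwise we put $\deg u=\infty$.

An $r\times r$ matrix function $U\in H^\infty$ is \textbf{inner} if it is unitary almost everywhere on both edges. The space
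\[
 K_U:=H^2(\CC^r)\ominus UH^2(\CC^r)
\]
has the reproducing kernel $(1-U(\zeta)U(w)^*)k_w(\zeta)$.
An $r\times N$ matrix function $W\in\Sm$ is \textbf{outer} if, for some scalar outer $a\in H^\infty$, $aW$ is bounded and $aWH^2(\CC^N)$ is dense in $H^2(\CC^r)$.
Two known facts about such functions are proved in Appendix \ref{matrix}.

\subsection{The bound state operator}

Let $F$ be a measurable function on $\RR$ with values in the $N\times N$ matrices. On $L^2(\RR,\CC^N)$ we define
\[
 \dom(A_F):=\{\xi\in H^2: F^*\shift\xi\in L^2\},\qquad (A_F\xi)(\theta):=F(\theta)^*\xi(\theta-\pi i).
\]
If $F$ is bounded, then $A_F=M_F^*\shift$ and $A_F^*=\shift M_F$, where $M_F$ is the multiplication by $F$.

\begin{lemma}\label{lm:mult}
Let $G$ be a measurable matrix function on $\RR$.
\begin{enumerate}[(a)]
\item If $GH^2\subset H^2$, then $G\in H^\infty$ and $\shift(G\xi)=G(\,\cdot-\pi i)\shift\xi$ for $\xi\in H^2$.
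\item If $G$ is a bounded square matrix function, then $A_G$ is symmetric if and only if $G$ is the boundary value of a symmetric function in $H^\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a) we may assume that $G$ is scalar. Since $k_w$ is outer, $G=(Gk_w)/k_w$ extends to a function in $\Sm$. By (H2), the continuation of $G\xi$ is the product of the continuations. Thus $G$ is a pointwise multiplier of a reproducing kernel Hilbert space with $k_w(w)\ne0$, and it is bounded by the norm of the multiplication operator.

In (b), the inclusion $M_G^*\shift\subset\shift M_G$ says that $GH^2\subset H^2$ and $\shift(G\xi)=G^*\shift\xi$. By (a), this means that $G\in H^\infty$ and $G(\theta-\pi i)=G(\theta)^*$.
\end{proof}

For symmetric $G\in H^\infty$ and $\xi\in H^2$ we obtain
\begin{equation}\label{eq:form}
 \<\xi,A_G\xi\>=\big\<\Delta^{\frac14}\xi,\Delta^{\frac14}(G\xi)\big\>=\int\<\xi_0(\theta),G_0(\theta)\xi_0(\theta)\>\,d\theta .
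\end{equation}

Let $E_t$ be the multiplication by $e^{it\theta}$. We call an operator $A$ \textbf{scale invariant} if
\[
 E_t^*AE_t=e^{\pi t}A\qquad(t\in\RR),
\]
with equality of domains. Every $A_F$ is scale invariant, and the property passes to closures and adjoints.

\subsubsection*{Von Neumann's theory}

The deficiency indices of a densely defined symmetric operator $A$ are $n_\pm(A)=\dim\ker(A^*\mp i)$. One has
\begin{equation}\label{eq:vn}
 \dom(A^*)=\dom(\overline A)\oplus\ker(A^*-i)\oplus\ker(A^*+i),
\end{equation}
orthogonally for the graph inner product of $A^*$. The self-adjoint extensions of $A$ correspond to the unitary maps between the last two summands \cite[Section X.1]{RSII}.

\section{Computation of the deficiency indices}\label{di}

\subsection{Admissible multipliers}

\begin{proposition}\label{pr:symmetric}
The operator $A_F$ is densely defined and symmetric if and only if $F$ is the boundary value of a symmetric function in $\Sm$.
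In this case $aH^2$ is a core of $A_F$ for some scalar outer function $a\in H^\infty$.
\end{proposition}
\begin{proof}
We first show that either condition implies
\begin{equation}\label{eq:log}
 \int\log(1+\|F(\theta)\|)\,\frac{d\theta}{\cosh\theta}<\infty .
\end{equation}
For $F\in\Sm$ this follows from (H2).
Suppose that $\dom(A_F)$ is dense, and let $e_1,\dots,e_N$ be the standard basis. Choose $\xi_1,\dots,\xi_N\in\dom(A_F)$ so close to the functions $1_{[0,1]}e_j$ that the matrix $\Xi$ with these columns is invertible on a set of positive measure.
Then $\det\Xi$ is a nonzero element of $\Sm$, so $\log|\det\Xi|$ is $\omega$-integrable on the lower edge.
The columns of $\Xi(\theta-\pi i)$ and of $F(\theta)^*\Xi(\theta-\pi i)$ are in $L^2$. Cramer's rule now gives \eqref{eq:log}.

We may therefore assume \eqref{eq:log}. For $j\ge1$ let $a_j$ be the outer function with
\[
 |a_j(\theta)|=1,\qquad |a_j(\theta-\pi i)|=\big(1+\|F(\theta)\|/j\big)^{-1},\qquad a_j\big(-\tfrac{\pi i}2\big)>0 ,
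\]
and put $a=a_1$. Then $|a_j|\le1$ and $a_j/a\in H^\infty$. By dominated convergence $a_j(-\frac{\pi i}2)\to1$, hence
\[
 \int|1-a_j|^2\,d\omega\le2-2a_j\big(-\tfrac{\pi i}2\big)\to0 .
\]
Along a subsequence, $a_j\to1$ almost everywhere on both edges.

The space $aH^2$ lies in $\dom(A_F)$, and it is dense in $L^2$ because $M_a$ is unitary.
If $\xi\in\dom(A_F)$, then $a_j\xi\in aH^2$ and $A_F(a_j\xi)=a_j(\,\cdot-\pi i)A_F\xi$. So $aH^2$ is dense in $\dom(A_F)$ for the graph norm, and $A_F$ is symmetric if and only if its restriction to $aH^2$ is.

On $H^2$ we have $M_a^*A_FM_a=A_G$, where $G=a^\sharp aF$ is bounded on $\RR$.
By Lemma \ref{lm:mult}, $A_G$ is symmetric if and only if $G$ extends to a symmetric function in $H^\infty$.
Since $a^\sharp a$ is symmetric and outer, (H2) shows that this holds if and only if $F$ extends to a symmetric function in $\Sm$.
\end{proof}

\subsection{Removal of the outer part}

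For bounded scalar $f$ the mechanism is simple.
Let $W$ be the outer function with modulus $1$ on the upper edge and modulus $|f|$ on the lower edge; it is called $f_-$ in \cite{Tanimoto15}.
Then $f=W^\sharp uW$ with a symmetric inner function $u$, and $M_WA_fM_W^*$ is the restriction of $A_u$ to $WH^2$.
The graph norm of $A_u$ is the norm of $H^2$, so Beurling's theorem says that $WH^2$ is a core. No lower bound on $f$ is needed.

In general we obtain the factorization from the operator, following the idea of \cite{Schmuedgen99}.
Note that $A_U$ is closed whenever $U$ is inner.

\begin{proposition}\label{pr:normal}
Let $A\ne0$ be a closed, densely defined, symmetric and scale invariant operator on $L^2(\RR,\CC^N)$.
Then there are $r\le N$, a measurable $r\times N$ matrix function $W$ on $\RR$ with $WW^*=1$, and a symmetric inner $r\times r$ function $U$, such that
\[
 A=M_W^*A_UM_W .
\]
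If $A$ is injective, then $r=N$.
\end{proposition}
\begin{proof}
Let $A=Y|A|$ be the polar decomposition. By its uniqueness, $|A|$ is scale invariant and $Y$ commutes with the $E_t$.
The subspace $\mathcal H_1=(\ker A)^\perp$ reduces the $E_t$. It contains the range of $A$, because $A$ is symmetric.

On $\mathcal H_1$, the self-adjoint operator $L=\frac1\pi\log|A|$ satisfies $E_t^*LE_t=L+t$.
By the Stone--von Neumann theorem there is a unitary map from $\mathcal H_1$ onto some $L^2(\RR,\mathcal K)$ which intertwines the $E_t$ and turns $L$ into $-i\frac d{d\theta}$. It turns $|A|$ into $\shift$.
Extend this map by zero on $\ker A$. A bounded operator intertwining the $E_t$ is decomposable, so we obtain $M_W$ with $W(\theta)W(\theta)^*=1_{\mathcal K}$ almost everywhere.
Hence $r:=\dim\mathcal K\le N$, with equality if $\ker A=\{0\}$.

Similarly, the isometry $M_WYM_W^*$ is the multiplication by a function $U(\theta)^*$ with isometric values. These values are unitary, as $r$ is finite.
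Thus $A=M_W^*A_UM_W$. Since $A_U$ is symmetric, Lemma \ref{lm:mult} shows that $U$ is symmetric and inner.
\end{proof}

Let $F\ne0$ be a symmetric function in $\Sm$, and let $r$ be the maximal rank of $F(\zeta)$, $\zeta\in\SS$.
We denote by $\delta_F$ the greatest common divisor of the inner parts of the nonzero $r\times r$ minors of $F$.
If $\det F\neq0$, this is the inner part of $\det F$.

\begin{proposition}\label{pr:reduction}
There are a symmetric inner $r\times r$ function $U$ and an outer $r\times N$ function $W$, with $WW^*=1$ on $\RR$, such that
\begin{equation}\label{eq:reduction}
 F=W^\sharp UW,\qquad\overline{A_F}=M_W^*A_UM_W .
\end{equation}
Moreover, $\det U=\delta_F$ up to a constant, and for every $\theta$ the matrices $F_0(\theta)$ and $U_0(\theta)$ have the same rank and signature.
\end{proposition}
\begin{proof}
Apply Proposition \ref{pr:normal} to $\overline{A_F}$, and let $r'$ be the size of $U$.
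The domain of $\overline{A_F}$ is $\{\xi:W\xi\in H^2\}$, and it contains the core $aH^2$ of Proposition \ref{pr:symmetric}.
By Lemma \ref{lm:mult}, $aW\in H^\infty$, hence $W\in\Sm$.
The map $M_W$ from $\dom(\overline{A_F})$ to $H^2(\CC^{r'})$ is onto, and it is continuous for the graph norm. So it maps the core onto a dense subspace, which means that $W$ is outer.

Comparing $A_F$ and $M_W^*A_UM_W$ on $aH^2$ gives
\[
 F(\theta)^*=W(\theta)^*U(\theta)^*W(\theta-\pi i).
\]
Thus $F=W^\sharp UW$ on $\RR$, and hence on $\SS$.

By Lemma \ref{lm:outer}, $W(\zeta)$ is surjective for all $\zeta$, and so $W^\sharp(\zeta)$ is injective. Therefore $F(\zeta)$ and $U(\zeta)$ have the same rank, and $r'=r$.
The signatures agree by Sylvester's law, since $F_0=W_0^*U_0W_0$.
Finally, if $w_I$ are the $r\times r$ minors of $W$, those of $F$ are $w_I^\sharp\det U\,w_J$.
The $w_I$ have no common inner divisor by Lemma \ref{lm:outer}, so $\delta_F=\det U$.
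\end{proof}

In particular, $\overline{A_F}$ is unitarily equivalent to $A_U\oplus0$.

\subsection{Inner multipliers}\label{inner}

In this subsection and the next, $U$ is a symmetric inner $r\times r$ function and $n_\pm=n_\pm(A_U)$.

\begin{proposition}\label{pr:model}
The formula $(Rg)(\theta)=-iU(\theta)g(\theta-\pi i)$ defines a self-adjoint unitary operator $R$ on $K_U$, and
\[
 M_U\ker(A_U^*\mp i)=\ker(R\mp1).
\]
Hence $n_++n_-=\deg\det U$. The space $\ker(A_U^*\mp i)$ is the closed span of the functions
\begin{equation}\label{eq:vectors}
 \theta\longmapsto\frac{U(\theta)^*-U(w)^*}{\sinh\frac{\theta-\overline w}2}\,x\;\pm\;\frac{1-U(\theta)^*U(w)^*}{\cosh\frac{\theta-\overline w}2}\,x,
 \qquad w\in\SS,\ x\in\CC^r .
\end{equation}
\end{proposition}
\begin{proof}
Since $A_U^*=\shift M_U$, the map $\xi\mapsto U\xi$ is unitary from $\dom(A_U^*)$, with the graph norm, onto $H^2$.
It takes $\dom(A_U)=H^2$ to $UH^2$. By \eqref{eq:vn}, it takes the sum of the two deficiency subspaces onto $K_U$.
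On this sum, $-iA_U^*$ equals $\pm1$ on $\ker(A_U^*\mp i)$, and it is transported to $R$.
The dimension of $K_U$ is given by Lemma \ref{lm:dim}.

The functions $g=4\pi i(1-UU(w)^*)k_wx$ span a dense subspace of $K_U$.
Using $\sinh(z-\frac{\pi i}2)=-i\cosh z$, one finds that $U^*(1\pm R)g$ is the function \eqref{eq:vectors}.
\end{proof}

The next lemma treats infinite Blaschke products and singular factors at once.

\begin{lemma}\label{lm:balance}
We have $n_\pm\le n_\mp+r$. In particular, $n_+=n_-=\infty$ if $\deg\det U=\infty$.
\end{lemma}
\begin{proof}
Let $\xi\in\ker(A_U^*\mp i)$ and $g=U\xi\in H^2$. Assume that $g(-\frac{\pi i}2)=0$, which defines a subspace of codimension at most $r$.
The function $\cosh\zeta$ has a simple zero at $-\frac{\pi i}2$ and is bounded below on the rest of the closed strip, away from this point. So $g/\cosh\in H^2$.
Thus $\eta=\xi/\cosh$ belongs to $\dom(A_U^*)$, and
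\[
 (A_U^*\eta)(\theta)=\frac{g(\theta-\pi i)}{\cosh(\theta-\pi i)}=-\frac{(A_U^*\xi)(\theta)}{\cosh\theta}=\mp i\,\eta(\theta).
\]
The map $\xi\mapsto\eta$ is injective, which proves the inequality. The last claim follows from Proposition \ref{pr:model}.
\end{proof}

\subsection{Finite degree}

Suppose that $\deg\det U<\infty$. By Lemma \ref{lm:dim}, $U$ is a rational function of $e^\zeta$. It is analytic on the closed strip and has limits $U(\pm\infty)$ as $\re\zeta\to\pm\infty$, uniformly in $\im\zeta$.
The limits are unitary and Hermitian, so their traces are their signatures.

\begin{proposition}\label{pr:trace}
We have $n_+-n_-=\frac12\big(\sgn U(+\infty)-\sgn U(-\infty)\big)$.
\end{proposition}
\begin{proof}
The left-hand side is $\tr R$. Let $g\in K_U$. Since $(A_U^*)^2=-1$ on the deficiency subspaces, $\shift Rg=iU^*g$. Therefore
\[
 \<g,Rg\>_{H^2}=-i\<g,U\shift g\>+i\<\shift g,U^*g\>=2\,\im\<g,U\shift g\> .
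\]
Let $\{g_j\}$ be an orthonormal basis of $K_U$. Then $\sum_jg_j(\zeta)g_j(w)^*=(1-U(\zeta)U(w)^*)k_w(\zeta)$. We let $\zeta\to\theta-\pi i$ and $w\to\theta$, and obtain
\[
 U(\theta)\sum_jg_j(\theta-\pi i)g_j(\theta)^*=\frac{U(\theta)-U(\theta)^*}{4\pi} .
\]
Taking the trace and integrating, we get
\[
 \tr R=\frac1{2\pi i}\int\tr\big(U(\theta)-U(\theta-\pi i)\big)\,d\theta .
\]
By Cauchy's theorem on long rectangles, the integral equals $\pi i\tr(U(+\infty)-U(-\infty))$.
\end{proof}

\section{Summary: arbitrary multipliers}\label{summary}

\subsection{The deficiency indices}

We can now state the main result. The multiplier $F=0$ is trivial and is left aside.

\begin{theorem}\label{th:all}
Let $F\ne0$ be any measurable function on $\RR$ with values in the $N\times N$ matrices.
Then $A_F$ is densely defined and symmetric if and only if $F$ is the boundary value of a symmetric function in $\Sm$.
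In this case, put $n=\deg\delta_F$.
\begin{itemize}
\item If $n=\infty$, the deficiency indices of $A_F$ are $(\infty,\infty)$.
\item If $n<\infty$, then $\sgn F(\theta-\frac{\pi i}2)$ takes a constant value $s_\pm$ for all sufficiently large $\pm\theta$, and
\[
 n_+(A_F)=\frac n2+\frac{s_+-s_-}4,\qquad n_-(A_F)=\frac n2-\frac{s_+-s_-}4 .
\]
\end{itemize}
With $U$ and $W$ as in \eqref{eq:reduction}, the deficiency subspaces are the closed spans of the functions \eqref{eq:vectors} multiplied by $W(\theta)^*$.
\end{theorem}
\begin{proof}
The first claim is Proposition \ref{pr:symmetric}.
By Proposition \ref{pr:reduction}, the deficiency subspaces of $A_F$ are the images of those of $A_U$ under $M_W^*$, and $n=\deg\det U$.
If $n=\infty$, apply Lemma \ref{lm:balance}.
If $n<\infty$, then $\sgn F_0(\theta)=\sgn U_0(\theta)=\sgn U(\pm\infty)$ for large $\pm\theta$, and we combine Propositions \ref{pr:model} and \ref{pr:trace}.
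\end{proof}

For $N=1$ we have $s_\pm\in\{1,-1\}$, and the theorem reads as follows.

\begin{corollary}\label{co:scalar}
Let $f\ne0$ be a symmetric scalar function in $\Sm$, for instance in $H^\infty$. The deficiency indices of $M_{\overline f}\shift$ are
\begin{itemize}
\item $(\infty,\infty)$ if $f$ has a nonconstant singular inner factor or infinitely many zeros;
\item $(m,m)$ if $f$ has no singular factor and $2m$ zeros;
\item $(m+1,m)$ or $(m,m+1)$ if $f$ has no singular factor and $2m+1$ zeros, according as $f(\theta-\frac{\pi i}2)$ is positive or negative for large $\theta$.
\end{itemize}
In particular, $M_{\overline f}\shift$ is essentially self-adjoint if and only if $f$ is outer.
\end{corollary}

Only $(m+1,m)$ appears in \cite[Theorem 4.1]{Tanimoto15}, because the sign of $f$ is normalized there.

\begin{example}
The function $f(\zeta)=(e^{2\zeta}-1)/(e^\zeta-i)^2$ is bounded, symmetric and outer. It vanishes at $0$, so it violates \eqref{eq:old}. The operator $A_f$ is essentially self-adjoint.

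Next, let $f(\zeta)=p(\zeta+\frac{\pi i}2)$ for a nonzero real polynomial $p$. Then $n$ is the number of roots of $p$ with $|\im z|<\frac\pi2$, and $A_f$ has a self-adjoint extension if and only if the degree of $p$ is even.
\end{example}

\subsection{Polar decomposition and unitary invariants}

By \eqref{eq:reduction}, the polar decomposition of the closure is
\[
 \overline{A_F}=M_{W^*U^*W}\cdot M_W^*\shift M_W .
\]
For scalar $f$, the function $U$ is the inner part of $f$, normalized so that the outer part is positive on the middle line. We denote it by $u_f$.
The deficiency indices retain little of $u_f$, but the operator retains all of it except its position.

\begin{proposition}\label{pr:invariant}
Let $f,g\ne0$ be symmetric scalar functions in $\Sm$. Then $\overline{A_f}$ and $\overline{A_g}$ are unitarily equivalent if and only if $u_g=u_f(\,\cdot+c)$ for some $c\in\RR$.
\end{proposition}
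\begin{proof}
Sufficiency follows from \eqref{eq:reduction}, because translations commute with $\shift$.
Conversely, let $XA_{u_f}X^*=A_{u_g}$ with $X$ unitary. By uniqueness of the polar decomposition, $X$ commutes with $\shift$, hence with translations, and $XM_{u_f}X^*=M_{u_g}$.

Let $\mathcal M\subset L^\infty(\RR)$ be the von Neumann algebra generated by the translates of $u_f$. Then $X\mathcal MX^*\subset L^\infty(\RR)$.
A translation invariant von Neumann subalgebra of $L^\infty(\RR)$ consists of all functions invariant under some closed subgroup \cite{TT71}. So $\mathcal M$ is generated by the $E_t$ with $t$ in a closed subgroup $\Lambda\subset\RR$.
For $t\in\Lambda$, the multiplication operator $E_t^*XE_tX^*$ commutes with translations, so it is a constant $\chi(t)$.
The function $\chi$ is a continuous character of $\Lambda$, hence $\chi(t)=e^{itc}$ for some $c$.
Thus conjugation by $X$ acts on $\mathcal M$ as the translation by $c$.
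\end{proof}

\section{Restriction to constant signature}\label{signature}

Let $F\neq0$ be symmetric and in $\Sm$, and let $U$, $W$ and $r$ be as in Proposition \ref{pr:reduction}.
The space $\ker M_W=\ker\overline{A_F}$ is orthogonal to the range of every closed symmetric extension of $A_F$, and so reduces it.
Hence these extensions are the operators $M_W^*BM_W$, where $B$ is a closed symmetric extension of $A_U$.
Self-adjointness and scale invariance are preserved by this correspondence.

All self-adjoint extensions are parametrized by the unitary maps from $\ker(R-1)$ onto $\ker(R+1)$. We now look for the scale invariant ones.
We say that $F$ has \textbf{constant signature} if $\sgn F_0(\theta)$ is the same at all points where $F_0(\theta)$ has rank $r$. These are all real points outside a discrete set.
By Proposition \ref{pr:reduction}, $F$ has constant signature if and only if $U$ has.

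\subsection{Scale invariant extensions}

\begin{lemma}\label{lm:extensions}
The closed symmetric scale invariant extensions of $A_U$ are exactly the operators $M_V^*A_{U'}M_V$, where
\[
 U=V^\sharp U'V
\]
with $V$ and $U'$ inner and $U'$ symmetric. Such an extension is self-adjoint if and only if $U'$ is constant.
\end{lemma}
\begin{proof}
If $V\in H^\infty$ is unitary on $\RR$, then $M_V^*A_{U'}M_V$ acts on $H^2$ as $A_{V^\sharp U'V}$. So the operators in the statement are extensions of the required kind.

Conversely, let $B$ be such an extension. The range of $A_U$ is dense, so $B$ is injective.
By Proposition \ref{pr:normal}, $B=M_V^*A_{U'}M_V$ with $V$ unitary on $\RR$.
From $H^2\subset\dom(B)$ and Lemma \ref{lm:mult} we get $V\in H^\infty$, and then $U=V^\sharp U'V$.
This identity shows that $V^\sharp$ is unitary on $\RR$, so $V$ is inner.
The last claim follows from Proposition \ref{pr:model} and Lemma \ref{lm:dim}.
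\end{proof}

The main step is to enlarge $A_U$ whenever $U$ is not constant.

\begin{lemma}\label{lm:step}
If $U$ has constant signature and is not constant, then $A_U$ has a proper closed symmetric scale invariant extension.
\end{lemma}
\begin{proof}
It suffices to find a $\CC^r$-valued function $y\in H^\infty$ such that
\begin{equation}\label{eq:neutral}
 q:=y^\sharp U^{-1}y\in H^\infty,\qquad U^{-1}y\notin H^\infty .
\end{equation}
Indeed, let $\mathcal D=H^2(\CC^r)+\{U^*y\varphi:\varphi\in H^2(\CC)\}$. This subspace of $\dom(A_U^*)$ is invariant under the $E_t$. It is strictly larger than $H^2$ by \eqref{eq:neutral} and Lemma \ref{lm:mult}.
For scalar $\varphi,\psi\in H^2$ we have
\[
 \<U^*y\psi,A_U^*U^*y\varphi\>=\int\overline{\psi(\theta)}\,y(\theta)^*U(\theta)y(\theta-\pi i)\,\varphi(\theta-\pi i)\,d\theta=\<\psi,A_q\varphi\> .
\]
This form is Hermitian, because $q$ is symmetric and belongs to $H^\infty$.
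Also, $\<\eta,A_U^*\xi\>=\<A_U^*\eta,\xi\>$ whenever one of the two vectors lies in $\dom(A_U)$.
So the restriction of $A_U^*$ to $\mathcal D$ is symmetric, and its closure is the required extension.

We now construct $y$. By Cramer's rule and (H3), the scalar inner functions $\phi$ with $\phi U^{-1}\in H^\infty$ are the multiples of a single inner function $m$.
It is not constant, since otherwise $K_U=\{0\}$ and $U$ would be constant.
As $m^\sharp U^{-1}=(mU^{-1})^\sharp$ is bounded, $m$ divides $m^\sharp$. Hence $m^\sharp$ is a constant multiple of $m$.

\emph{Case 1.} Suppose that $m$ has a zero off the middle line, or a multiple zero, or a nonconstant singular factor.
Then $h^\sharp h$ divides $m$ for some nonconstant inner function $h$. We can take for $h$ the Blaschke factor of that zero, or a square root of the singular factor.
Put $l=m/h$. By minimality of $m$, there is $x\in\CC^r$ with $lU^{-1}x\notin H^\infty$.
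On the other hand, $l^\sharp l=m\cdot m^\sharp/(h^\sharp h)$ is divisible by $m$. So $y=lx$ satisfies \eqref{eq:neutral}.

\emph{Case 2.} Otherwise $m$ has a simple zero $\alpha=\theta_0-\frac{\pi i}2$ on the middle line. Let $b$ be its Blaschke factor and $l=m/b$.
By minimality of $m$, the function $U^{-1}$ has a simple pole at $\alpha$. Its residue $Q\ne0$ is Hermitian.
We claim that $\sgn Q=0$.

Let $Q'$ be the restriction of $Q$ to its range. With respect to $\CC^r=\operatorname{Ran}Q\oplus\ker Q$ we have, for small real $\tau\ne0$,
\[
 U_0(\theta_0+\tau)^{-1}=\begin{pmatrix}Q'/\tau+O(1)&O(1)\\O(1)&Z+O(\tau)\end{pmatrix}
\]
with a Hermitian matrix $Z$.
The Schur complement of the upper left block is $Z+O(\tau)$. Its inverse is the lower right block of $U_0(\theta_0+\tau)$, which has norm at most $1$. Hence $Z$ is invertible.
The signature of a Hermitian matrix is the sum of those of an invertible diagonal block and of its Schur complement. Therefore
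\[
 \sgn U_0(\theta_0+\tau)=\frac{\tau}{|\tau|}\sgn Q+\sgn Z
\]
for small $\tau\neq0$. Since the signature is constant, the claim follows.

Thus $Q$ has eigenvalues of both signs, and there is $x$ with $x^*Qx=0$ and $Qx\ne0$.
Put $y=lx$. Then $U^{-1}y$ has a pole at $\alpha$.
The bounded function $x^*mU^{-1}x$ vanishes at $\alpha$, so it is divisible by $b$. Hence $q=l^\sharp\,(x^*mU^{-1}x)/b$ is bounded, and \eqref{eq:neutral} holds.
\end{proof}

\begin{theorem}\label{th:ext}
Let $F\ne0$ be a symmetric function in $\Sm$. The following are equivalent.
\begin{enumerate}[(i)]
\item $A_F$ has a scale invariant self-adjoint extension.
\item $F$ has constant signature.
\item $U=V^\sharp\varepsilon V$ for an inner function $V$ and a constant Hermitian unitary matrix $\varepsilon$.
\end{enumerate}
The scale invariant self-adjoint extensions are exactly the operators
\begin{equation}\label{eq:ext}
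 M_{VW}^*\,\varepsilon\shift\,M_{VW}
\end{equation}
with $(V,\varepsilon)$ as in (iii).
Two pairs $(V,\varepsilon)$ and $(V',\varepsilon')$ give the same extension if and only if $V'=cV$ and $\varepsilon'=c\varepsilon c^*$ for a constant unitary matrix $c$.
\end{theorem}
\begin{proof}
The equivalence of (i) and (iii), and the formula \eqref{eq:ext}, follow from Lemma \ref{lm:extensions}.
If (iii) holds, then $U_0=V_0^*\varepsilon V_0$ has signature $\sgn\varepsilon$ wherever it is invertible. This gives (ii).

Assume (ii). The closure of the union of a chain of closed symmetric scale invariant extensions of $A_U$ is again such an extension. By Zorn's lemma there is a maximal one, and it has the form $M_V^*A_{U'}M_V$ of Lemma \ref{lm:extensions}.
Since $U_0=V_0^*U_0'V_0$, the signatures of $U_0'$ and $U_0$ agree outside a discrete set. By continuity, $U'$ has constant signature.
If $U'$ were not constant, Lemma \ref{lm:step} applied to $U'$ would contradict maximality. So (iii) holds with $\varepsilon=U'$.

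If two pairs give the same extension, then $M_V^*\shift M_V=M_{V'}^*\shift M_{V'}$, as these are the absolute values of the corresponding extensions of $A_U$.
So the multiplication by $c=V'V^*$ commutes with translations. Thus $c$ is constant, and $\varepsilon'=c\varepsilon c^*$. The converse is clear.
\end{proof}

The operator \eqref{eq:ext} is unitarily equivalent to $\varepsilon\shift\oplus0$, so its functional calculus is explicit.
As a by-product, every symmetric $F\in\Sm$ with constant signature factors as $F=H^\sharp\varepsilon H$, with $H=VW\in\Sm$.
A scalar finite Blaschke product with two simple zeros on the middle line gives self-adjoint extensions, none of which is scale invariant.

\subsection{Positive extensions and the canonical extension}

In this subsection $f\ne0$ is scalar and $u=u_f$. The following is the sharp form of \cite[Theorem 5.1]{Tanimoto15}.

\begin{corollary}\label{co:positive}
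The following are equivalent: $f\ge0$ on the middle line; $A_f$ has a self-adjoint extension unitarily equivalent to $\shift$; $A_f$ is bounded below.
\end{corollary}
\begin{proof}
The first condition implies the second by Theorem \ref{th:ext}, with $\varepsilon=1$. The second implies the third.
If $A_f$ is bounded below, then $A_f\ge0$ by scale invariance, and so $A_u\ge0$.
Since the functions $\xi_0$ with $\xi\in H^2$ are dense in $L^2$, \eqref{eq:form} gives $u_0\ge0$. Hence $f_0=|W_0|^2u_0\ge0$.
\end{proof}

Assume now that $f_0\ge0$. The scale invariant self-adjoint extensions of $A_u$ are
\[
 B_v:=M_v^*\shift M_v,\qquad u=v^\sharp v,
\]
where the inner function $v$ is determined up to a constant.
The zeros and the singular measure of $v^\sharp$ are the mirror images of those of $v$ in the middle line.
Let $v_-$ be the factor which takes the zeros of $u$ below the middle line and the singular measure of $u$ on the lower edge, together with half of the zeros on the middle line and half of the atoms at $\pm\infty$.

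Define a conjugation by $C\xi=\overline{u\xi}$. Complex conjugation turns $\Delta$ into $\Delta^{-1}$, and $u\overline v=v^\sharp$ on $\RR$. Hence
\begin{equation}\label{eq:conj}
 CA_uC=\Delta^{-\frac12}M_u=A_u^{-1},\qquad CB_vC=B_{v^\sharp}^{-1}.
\end{equation}
Recall that the Friedrichs and Krein extensions are the largest and the smallest positive self-adjoint extension in the sense of forms \cite[Chapter 13]{Schmuedgen12}.

\begin{proposition}\label{pr:fk}
Let $f_0\ge0$.
\begin{enumerate}[(a)]
\item The Friedrichs extension of $A_u$ is $B_{v_-}$, and the Krein extension is $B_{v_-^\sharp}$.
\item $A_f$ has only one positive self-adjoint extension if and only if all zeros of $f$ lie on the middle line and its singular measure is carried by $\pm\infty$.
\item $A_u$ has a scale invariant self-adjoint extension $B$ with $CBC=B^{-1}$ if and only if $u$ is the square of a symmetric inner function. It is then unique, and for $f=h^2$ with symmetric $h\in H^\infty$, the operator $M_W^*BM_W$ is the extension of \cite[Theorem 5.1]{Tanimoto15}.
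\end{enumerate}
\end{proposition}
\begin{proof}
(a) The Friedrichs extension commutes with unitary conjugation and with multiplication by positive numbers. So it is scale invariant (cf.\ \cite{MT07}), and equals some $B_v$.
The space $H^2$ is a form core for it. This means that $vH^2$ is dense in $\dom(\Delta^{\frac14})$, the Hardy space of $\SS'=\RR+i(-\frac\pi2,0)$.
By Beurling's theorem on $\SS'$, the restriction of $v$ to $\SS'$ is outer.

Hence $v$ has no zeros in $\SS'$. Moreover, $\log|v|$ is the Poisson integral over $\partial\SS'$ of a function which vanishes on $\RR$, so $|v|\to1$ at every point of $\RR$.
A singular inner function tends radially to $0$ almost everywhere with respect to its measure \cite[Appendix B]{Tanimoto15}. Thus the singular measure of $v$ does not charge $\RR$.
Together with $u=v^\sharp v$, these two properties force $v=v_-$ up to a constant.

Every self-adjoint extension of $A_u$ has dense range, and so is injective. By \eqref{eq:conj}, $B\mapsto CB^{-1}C$ is an order reversing involution on the positive ones.
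It maps the largest to the smallest, and $B_{v_-}$ to $B_{v_-^\sharp}$.

(b) Uniqueness means that the two extensions in (a) coincide, that is, $v_-^\sharp$ is a constant multiple of $v_-$. This is the stated condition.

(c) By \eqref{eq:conj}, $CB_vC=B_v^{-1}$ if and only if $v^\sharp$ is a constant multiple of $v$. After changing $v$ by a constant, this means $v^\sharp=v$. Then $u=v^2$, which determines $v$ up to sign.
If $f=h^2$, then $v$ is the inner part of $h$ and $W=f_-$ up to constants, so $M_{vW}$ is the unitary operator used in \cite[Theorem 5.1]{Tanimoto15}.
\end{proof}

\subsection{The spectrum common to all extensions}

We return to matrix functions and assume that $n_+(A_F)=n_-(A_F)$. Let $\Sigma$ be the intersection of the spectra of all self-adjoint extensions of $A_F$.
Let $\beta_\pm\le1$ be the supremum over $\theta$ of the largest eigenvalue of $\pm U_0(\theta)$.

\begin{proposition}\label{pr:spectrum}
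The set $\Sigma$ contains $0$. It contains the half-line $\pm(0,\infty)$ if $\beta_\pm=1$, and is disjoint from it if $\beta_\pm<1$.
\end{proposition}
\begin{proof}
Since $\|A_U\xi\|=\|\shift\xi\|$, the point $0$ is an approximate eigenvalue of $A_U$. For the rest it suffices to consider $A_U$ and $\lambda>0$, because we can replace $U$ by $-U$.

Suppose that $U_0\le\beta$ with $0\le\beta<1$. By \eqref{eq:form},
$\<\xi,A_U\xi\>\le\beta\|\Delta^{\frac14}\xi\|^2\le\beta\|\xi\|\,\|A_U\xi\|$. Hence
\[
 \|(A_U-\lambda)\xi\|^2\ge(1-\beta^2)\lambda^2\|\xi\|^2 .
\]
By Calkin's theorem \cite{Calkin40}, a real point at which a densely defined symmetric operator satisfies such a lower bound lies in the resolvent set of some self-adjoint extension. So $\lambda\notin\Sigma$.

Suppose that $\<x_j,U_0(\theta_j)x_j\>\to1$ with unit vectors $x_j$.
The bounded harmonic function $1-\re\<x_j,U(\zeta)x_j\>$ has the boundary values $\frac12\|(U(\theta)^*-1)x_j\|^2$ on both edges. By (H1),
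\[
 \int\big\|(U(\theta+\theta_j)^*-1)x_j\big\|^2\,\frac{d\theta}{2\pi\cosh\theta}=1-\<x_j,U_0(\theta_j)x_j\>\to0 .
\]
Take a scalar $\varphi\in H^2$ with $\|\varphi\|=1$, and put $\xi_j=\varphi(\,\cdot-\theta_j)x_j$. By dominated convergence in measure, $\|(A_U-\shift)\xi_j\|\to0$.
So $\|(A_U-\lambda)\xi_j\|\to\|(\shift-\lambda)\varphi\|$, and this limit is arbitrarily small for suitable $\varphi$.
Thus $\lambda$ is an approximate eigenvalue of $A_U$, and $\lambda\in\Sigma$.
\end{proof}

For example, $f(\zeta)=\exp(ie^{-\zeta}-ie^\zeta)$ has $f_0(\theta)=e^{-2\cosh\theta}$, and so $\Sigma=\{0\}$.

\section{Concluding remarks}

The finiteness of $N$ cannot be dropped from Theorem \ref{th:all}.
For $u(\zeta)=(e^\zeta+i)/(e^\zeta-i)$ the indices are $(1,0)$, so an infinite direct sum of copies of $A_u$ has indices $(\infty,0)$.

All our results concern the one-particle component.
We do not address the essential self-adjointness of the sums of bound state operators with several particles, to which the strong commutativity of the wedge-local fields was reduced in \cite{Tanimoto16}.

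\appendix
\section{Inner and outer matrix functions}\label{matrix}

Both lemmas are classical, and we include short proofs. We work on the unit disk, and $b_w$ denotes the Blaschke factor with zero $w$.

\begin{lemma}\label{lm:dim}
Let $U$ be a square inner function. Then $\dim K_U=\deg\det U$.
If this number is finite, $U$ is rational and has no poles in the closed disk. If it is zero, $U$ is constant.
\end{lemma}
\begin{proof}
If $\det U$ is constant, then every $U(z)$ is a contraction with unimodular determinant, hence unitary. So $U$ is constant and $K_U=\{0\}$.
Conversely, if $K_U=\{0\}$, its reproducing kernel vanishes, and again every $U(z)$ is unitary.

If $U(w)^*x=0$ for a unit vector $x$, put $P=1+(b_w-1)xx^*$. Then $U=PU_1$ with $U_1$ inner, and
\[
 \det U=b_w\det U_1,\qquad K_U=K_P\oplus PK_{U_1},\qquad\dim K_P=1 .
\]
If $\deg\det U$ is finite, the claims follow by induction on it.
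If $0<\dim K_U<\infty$, the backward shift leaves $K_U$ invariant and has an eigenvector $x/(1-\overline wz)$ in it. This vector is orthogonal to $UH^2$, so $U(w)^*x=0$, and we conclude by induction on $\dim K_U$.
\end{proof}

\begin{lemma}\label{lm:outer}
Let $W$ be an outer $r\times N$ function. Then $W(z)$ is surjective for every $z$, and the $r\times r$ minors of $W$ have no nonconstant common inner divisor.
\end{lemma}
\begin{proof}
After multiplication by a scalar outer function we may assume that $W$ is bounded and $WH^2$ is dense.
There are $N\times r$ matrix functions $X_j\in H^2$ such that $WX_j\to1$ in $H^2$. Evaluation at $z$ shows that $W(z)$ is surjective.

By H\"older's inequality, $p_j=\det(WX_j)$ tends to $1$ in $H^{2/r}$.
By the Cauchy--Binet formula, a common inner divisor $\phi$ of the minors divides $p_j$. Hence $|p_j(0)|\le|\phi(0)|\,\|p_j\|_{2/r}$.
In the limit $|\phi(0)|\ge1$, so $\phi$ is constant.
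\end{proof}

\end{document}
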